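\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\pc}{\dot p_{\mathrm c}}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\EE}{\mathbb E}

\title{Site percolation and adaptive trees in plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bound of Haslegrave and Panagiotis on the site percolation threshold of plane graphs of minimum degree $d\geq7$. We grow a tree in which unoccupied vertices leave extra room for their siblings. Euler's formula, applied to a single cycle, shows that the tree never meets itself, and so it is a branching process. No isoperimetric inequality or counting of interfaces is needed.

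The resulting bound is stronger for every $d$: the threshold is at most the root of $(1-p)^3=(d-6)p$, and hence less than $1/(d-4)$. The same proof improves the corresponding bound for graphs without triangular faces.
\end{abstract}

\section{Introduction}
Benjamini and Schramm \cite{beyond} conjectured that minimum degree $7$ forces the site percolation threshold $\pc$ of a planar graph below $1/2$. For graphs drawn without accumulation points, which is what we shall mean by plane graphs, Haslegrave and Panagiotis proved this in the following quantitative form.\footnote{The constant $\alpha_d$ is the one defined and used in Section 4 of \cite{HP}; the introduction of the preprint misprints the sign of the square root.}

\begin{thm}[{\cite[Theorem 2]{HP}}]\label{original}
If all degrees in a plane graph $G$ are at least $d$, where $d\geq7$, then
\[\pc(G)\leq\frac{2+\alpha_d}{(d-3)(1+\alpha_d)}\,,\qquad\text{where }\alpha_d=\frac{d-6+\sqrt{(d-2)(d-6)}}{2}\,.\]
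\end{thm}

Their proof is a Peierls argument over the outer interfaces of finite clusters. To compare an interface with its boundary, they triangulate the enclosed region, cut it open along the boundary, and combine a count of edges with a sharp isoperimetric inequality, which they prove by induction over vertex cuts.

Li \cite{LiTrees} found another proof that $\pc<1/2$, by constructing a subtree with threshold $\sqrt2-1\approx0.4142$, and has since proved $\pc<1/2$ with accumulation points allowed \cite{LiEnds}. Subtrees were used earlier by Mertens and Moore \cite{MM} for the regular hyperbolic lattices. However, no fixed subtree can give Theorem~\ref{original}. Balls in the $d$-regular triangulation grow at rate $1+\alpha_d$ \cite{HP,MM}, so each of its subtrees has threshold at least $1/(1+\alpha_d)$. For $d=7$ this is about $0.3820$, while Theorem~\ref{original} gives about $0.3455$.

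We show that a tree is enough once it is allowed to depend on the percolation instance. For an integer $\kappa\geq1$, let $\rho_\kappa$ be the unique solution in $(0,1)$ of
\[(1-p)^3=\kappa p\,.\]
In section \ref{hyper} we obtain the following result, and check that it implies Theorem~\ref{original}.

\begin{thm}\label{seven}
If all degrees in a plane graph $G$ are at least $d$, where $d\geq7$, then
\[\pc(G)\leq\rho_{d-6}<\frac1{d-4}\,.\]
For $d=7$ the bound is $\rho_1\approx0.3177$.
\end{thm}
\noindent
In section \ref{quad} we change one parameter to improve \cite[Theorem 3]{HP} as well.
\begin{thm}\label{five}
If a plane graph $G$ has no triangular face and all its degrees are at least $d$, where $d\geq5$, then
\[\pc(G)\leq\rho_{d-4}<\frac1{d-2}\,.\]
\end{thm}

At minimum degree $6$ our branching process is no longer supercritical. For triangulations of minimum degree $6$, Li \cite{LiTri} has recently proved the conjecture of Angel, Benjamini and Horesh \cite{ABH} that $\pc\leq1/2$. For general plane graphs there is the following bound.
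\begin{thm}[{\cite[Theorem 1]{HP}}]\label{six}
If all degrees in a plane graph $G$ are at least $6$, then $\pc(G)\leq2/3$.
\end{thm}
\noindent
As a supplement, in section \ref{flat} we shorten the proof of this result too. That section keeps the interface method of \cite{HP}, and nothing else depends on it. The isoperimetric theorems of \cite{HP} are neither used nor reproved here.

Our only geometric tool for Theorems \ref{original}--\ref{five} is the classical combinatorial Gauss--Bonnet inequality. The idea of growing a tree by turning rules, and using this inequality to exclude a first collision, is taken from Li \cite{LiTrees}. What we add is a rule by which the room between two neighbouring branches is assigned only after their first vertices have been examined.

\section{Definitions and main technique}\label{technique}

We work in the setting of \cite{HP}: $G$ is a simple, infinite, connected, locally finite graph, drawn in the plane so that each cycle encloses finitely many vertices. In site percolation with intensity $p$, the vertices are independently \textit{occupied} with probability $p$, and a \textit{cluster} is a component of the subgraph induced by the occupied vertices. We fix a vertex $o$, and write $\pc(G)$ for the infimum of those $p$ for which $o$ lies in an infinite cluster with positive probability.

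The edges at a vertex $v$ divide a small neighbourhood of $v$ into $\deg(v)$ \textit{corners}. If $v$ lies on a cycle $C$, let $\theta_C(v)\geq1$ be the number of these corners inside $C$. In the next statement, one should think of $k$ corners as making a straight angle, so that \eqref{turning} says that a cycle makes at least one full turn. We shall take $k=3$ for general graphs and $k=2$ for graphs without triangular faces.

\begin{thm}\label{main}
Let $k\geq2$ and $\kappa\geq1$ be integers such that
\begin{enumerate}[(i)]
\item\label{degree} every vertex of $G$ has degree at least $2k+\kappa$, and
\item\label{turning} every cycle $C$ of $G$ satisfies $\sum_{v\in C}(k-\theta_C(v))\geq2k$.
\end{enumerate}
Then $\pc(G)\leq\rho_\kappa$.
\end{thm}

Given a percolation instance in which $o$ is occupied, we build a rooted tree $T$. Each \textit{node} of $T$ sits at a vertex of $G$, and is called occupied if that vertex is. Each node $x$ also has a left and a right \textit{allowance} $\ell(x),r(x)\in\{0,1\}$, and the pair $(\ell(x),r(x))$ is its \textit{type}. The root sits at $o$ and has type $(1,0)$. There are two rules.
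\begin{description}
\item[Children.] Unoccupied nodes have no children. If $x$ is an occupied node at $v$, number the edges at $v$ clockwise from $0$ to $\deg(v)-1$, starting with the edge from the parent of $x$ (or with a fixed edge, if $x$ is the root). Give $x$ a child at the other end of each of the edges numbered
\[k-\ell(x),\ \ldots,\ k+\kappa+r(x)\,.\]
This lists the children from left to right.
\item[Allowances.] Call a pair $y,y'$ of consecutive children, with $y$ on the left, a \textit{gap}. If $y'$ is occupied, set $\ell(y')=1$. If $y'$ is unoccupied and $y$ is occupied, set $r(y)=1$. All other allowances of children are $0$.
\end{description}
By \eqref{degree}, the edge numbers used lie between $1$ and $\deg(v)-1$. Each gap awards one unit of allowance, unless both of its members are unoccupied. For example, at minimum degree $7$ we have $k=3$ and $\kappa=1$: an occupied node always uses edges $3$ and $4$, and its allowances decide whether it also uses edges $2$ and $5$.

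\begin{lem}\label{injective}
Assume \eqref{degree} and \eqref{turning}, where $\kappa=0$ is also permitted. Then distinct nodes of $T$ sit at distinct vertices of $G$.
\end{lem}
\begin{proof}
Suppose $x$ sits at $v$ and its child $y$ is reached by edge $i$. A path entering $v$ by edge $0$ and leaving by edge $i$ has $i$ corners on its left and $\deg(v)-i$ on its right. Call $k-i$ the \textit{left turn} and $k-(\deg(v)-i)$ the \textit{right turn} at $x$. The left turn is at most $\ell(x)-\ell(y)$: if $y$ is the leftmost child then the turn is $\ell(x)$ and $\ell(y)=0$, and otherwise the turn is at most $\ell(x)-1$. By \eqref{degree} the right turn is at most $i-k-\kappa$, so in the same way it is at most $r(x)-r(y)$. These bounds telescope. Along any path descending from $x$, with no turn counted at the last node, we therefore have
\begin{equation}\label{budget}
\sum\text{left turns}\leq\ell(x)\qquad\text{and}\qquad\sum\text{right turns}\leq r(x)\,.
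\end{equation}

Now suppose that two nodes sit at the same vertex. Among all such pairs choose one at minimum distance in $T$, and call its vertex $w$. The path joining the pair in $T$ has length at least $3$, since $G$ is simple and the edges of $T$ at any node follow different edges of $G$. By minimality it traces a cycle $C$ in $G$.

Let $z$ be the node of this path nearest to the root. Deleting $z$ leaves one or two descending paths, each starting at a child of $z$ and ending at $w$. The interior of $C$ stays on one side of each of them. So by \eqref{budget} each path, excluding $w$, contributes at most $1$ to the sum in \eqref{turning}. The vertex $w$ contributes at most $k-1$.

If there is only one path, then $z$ sits at $w$ and the whole sum is at most $k$, contradicting \eqref{turning}. So there are two, starting at children $y$ and $y'$ of $z$, with $y$ to the left of $y'$. Their contributions $t,t'\leq1$ satisfy
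\[2k\leq(k-1)+(k-\theta_C(z))+t+t'\,,\]
which forces $\theta_C(z)=1$ and $t=t'=1$. Neither $zy$ nor $zy'$ is edge $0$ at $z$, so $\theta_C(z)=1$ means that $y,y'$ form a gap, with the interior of $C$ to the right of $zy$ and to the left of $zy'$. Now \eqref{budget} gives $t+t'\leq r(y)+\ell(y')\leq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p>\rho_\kappa$, and put $q=1-p$ and $\varepsilon=\kappa p-q^3>0$. Condition on $o$ being occupied, and build $T$ one generation at a time. The positions of the nodes in a new generation are determined by the states already examined. By Lemma~\ref{injective} they are distinct vertices which have not yet been examined, so they are independently occupied with probability $p$. Hence the occupied nodes, with their types, form a multi-type Galton--Watson process.

Let $Z_n$ be the number of occupied nodes in generation $n$, and let $S_n$ be the sum of $\kappa+\ell(x)+r(x)$ over these nodes. Then generation $n+1$ has $S_n+Z_n$ nodes and $S_n$ gaps, and each gap awards a unit of allowance with probability $1-q^2$. Writing $z_n=\EE Z_n$ and $s_n=\EE S_n$, we get
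\[z_{n+1}=p(s_n+z_n)\,,\qquad s_{n+1}=\kappa z_{n+1}+(1-q^2)s_n\,.\]
Since $p(\kappa+q^2)=q^2+\varepsilon$, it follows that
\[s_{n+1}+q^2z_{n+1}=(1+\varepsilon)s_n+(q^2+\varepsilon)z_n\geq(1+\varepsilon)(s_n+q^2z_n)\,.\]
As $s_n\leq(\kappa+2)z_n$, we conclude that $z_n\to\infty$.

Every occupied node has at least two children, and the rightmost one, if occupied, has the same type $(1,0)$ as the root. Choose $m$ with $pz_{m-1}>1$, and regard the occupied nodes of type $(1,0)$ in generation $m$ as the offspring of the root. Iterating gives an ordinary Galton--Watson process with mean greater than $1$, which survives with positive probability. When it does, the cluster of $o$ is infinite by Lemma~\ref{injective}.
\end{proof}

\section{Hyperbolic graphs}\label{hyper}

It remains to verify \eqref{turning}. This is the Gauss--Bonnet inequality mentioned above, and we include its standard proof.

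\begin{lem}\label{euler}
Let $k\geq2$. If all vertices of $G$ have degree at least $2k$ and all faces have degree at least $2k/(k-1)$, then \eqref{turning} holds.
\end{lem}
\begin{proof}
Let $C$ be a cycle of length $n$ with $N$ vertices strictly inside it. The part of $G$ on or inside $C$ is a finite connected plane graph, say with $E$ edges and $F$ bounded faces, and $E-F=N+n-1$ by Euler's formula. The number of corners inside $C$ is $D=2E-n$. Counting these corners by faces gives $(k-1)D\geq2kF$. Counting them by vertices then gives
\[2kN+\sum_{v\in C}\theta_C(v)\leq D\leq k(D-2F)=k(2N+n-2)\,,\]
which rearranges to \eqref{turning}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{original} and \ref{seven}]
All faces have degree at least $3$, so Lemma~\ref{euler} and Theorem~\ref{main} apply with $k=3$ and $\kappa=d-6$. Thus $\pc(G)\leq\rho_{d-6}$. For any $\kappa\geq1$, at $p=1/(\kappa+2)\leq1/3$ we have $\kappa p-(1-p)^3=p(1-3p+p^2)>0$, and so
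\begin{equation}\label{root}
\rho_\kappa<\frac1{\kappa+2}\,.
\end{equation}
This proves Theorem~\ref{seven}. Finally, $(d-2)(d-6)<(d-4)^2$ gives $1+\alpha_d<d-4$, whence
\[\frac{2+\alpha_d}{(d-3)(1+\alpha_d)}>\frac1{d-3}\Bigl(1+\frac1{d-4}\Bigr)=\frac1{d-4}\,,\]
and Theorem~\ref{original} follows.
\end{proof}

\begin{rem}
Theorem~\ref{seven} is within $O(d^{-3})$ of the best possible bound. Indeed, $(\kappa+3)\rho_\kappa=1+3\rho_\kappa^2-\rho_\kappa^3$, so $\rho_{d-6}=1/(d-3)+O(d^{-3})$. On the other hand, an infinite cluster at $o$ contains induced paths from $o$ of every length, and the $d$-regular triangulation has at most $d(d-3)^{n-1}$ such paths of length $n$. Its threshold is therefore at least $1/(d-3)$.
\end{rem}

\section{Graphs without triangular faces}\label{quad}

When all faces have degree at least $4$, two corners already make a straight angle.

\begin{proof}[Proof of Theorem \ref{five}]
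Apply Lemma~\ref{euler} and Theorem~\ref{main} with $k=2$ and $\kappa=d-4$, and then use \eqref{root}.
\end{proof}

\begin{rem}
Since $1+\alpha_{d+2}<d-2$, the bound of \cite[Theorem 3]{HP} satisfies
\[\frac{(2+\alpha_{d+2})(d-2)}{(1+\alpha_{d+2})(d^2-3d+1)}>\frac{d-1}{d^2-3d+1}>\frac1{d-2}\,,\]
so it follows from Theorem~\ref{five}. For $d=5$ the improvement is from about $0.3769$ to about $0.3177$. The numerical estimate in \cite{MM} for the $5$-regular quadrangulation is $0.2989$.
\end{rem}

\section{Graphs of minimum degree 6}\label{flat}

In this section all degrees in $G$ are at least $6$. We follow the Peierls argument of \cite{HP}, which uses the interfaces of Georgakopoulos and Panagiotis \cite{analyticity}. A direct count of edges replaces the cutting operation, and Lemma~\ref{injective} replaces the isoperimetric inequality of \cite{ABH}.

Call a finite non-empty set $K$ of vertices \textit{full} if $G[K]$ is connected and all other vertices lie in its unbounded face. Let $M(K)$ be the set of vertices of $K$ on that face, and $B(K)$ the set of vertices outside $K$ with a neighbour in $K$. Say that $K$ \textit{occurs} if all of $M(K)$ is occupied and all of $B(K)$ is unoccupied.

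A finite cluster, together with the vertices in its bounded faces, is a full set which occurs. Conversely, suppose $K$ occurs. The set $M(K)$ is connected, so it lies in one cluster. This cluster is contained in $K$, and therefore induces a graph with the same unbounded face as $G[K]$. Hence the cluster of any one vertex of $M(K)$ determines $K$.

\begin{lem}\label{ratio}
Every full set $K$ satisfies $\abs{M(K)}\leq2\abs{B(K)}$.
\end{lem}
\begin{proof}
Write $M=M(K)$ and $B=B(K)$. Let $e$ count the edges within $K$ and $e'$ those between $K$ and $B$, so that $2e+e'\geq6\abs K$. A simple plane graph on $n\geq1$ vertices has at most $3n-3$ edges. Joining a new vertex in the unbounded face of $G[K]$ to all of $M$ therefore shows that
\[e+\abs M\leq3\abs K\,.\]
Next take the plane graph formed by the $e+e'$ edges meeting $K$. A walk around the unbounded face of $G[K]$ meets the $e'$ outgoing edges in a cyclic order. For each consecutive pair, join their ends in $B$ by a curve running alongside the two edges and the part of the walk between them. These curves can be drawn without crossings, and they connect $B$. Keeping only a spanning tree of them gives a simple plane graph, so
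\[e+e'+\abs B-1\leq3(\abs K+\abs B)-3\,.\]
The sum of the two displayed inequalities gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Build $T$ with $k=3$ and $\kappa=0$ in the instance where every vertex is occupied. A node of type $(1,0)$ has two children, of types $(0,0)$ and $(1,0)$, and a node of type $(0,0)$ has a single child, of type $(0,0)$. By Lemmas \ref{injective} and \ref{euler}, $G$ therefore contains a ray $o=x_0,x_1,\ldots$ and a family of pairwise disjoint rays, one starting at each $x_j$.

Let $\mathcal K_j$ be the family of full sets containing $x_0,\ldots,x_j$ but not $x_{j+1}$. If $K\in\mathcal K_j$, then $B(K)$ meets $j+1$ of the disjoint rays, so $\abs{B(K)}>j$. Also $x_j\in M(K)$, so at most one member of $\mathcal K_j$ occurs in any instance.

Fix $p\in(2/3,1)$. Then $\gamma=\frac{27}4p^2(1-p)<1$, and we may choose $N$ with $\sum_{j\geq N}\gamma^j<1$. Let $\PP'_p$ denote percolation with intensity $p$ conditioned on $x_0,\ldots,x_N$ being occupied. Take $K\in\mathcal K_j$ with $j\geq N$, and put $b=\abs{B(K)}$ and $m=\abs{M(K)\setminus\{x_0,\ldots,x_N\}}$. Lemma~\ref{ratio} gives $m\leq2b$, so
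\[\PP'_p(K\text{ occurs})=p^m(1-p)^b\leq\gamma^b\,(2/3)^m(1/3)^b\leq\gamma^j\,\PP'_{2/3}(K\text{ occurs})\,.\]
Summing over the disjoint events indexed by $\mathcal K_j$, we see that some member of $\mathcal K_j$ occurs with $\PP'_p$-probability at most $\gamma^j$. If $x_0,\ldots,x_N$ are occupied and the cluster of $o$ is finite, then this happens for some $j\geq N$. So the cluster is finite with $\PP'_p$-probability less than $1$, and $\pc(G)\leq p$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{ABH}O. Angel, I. Benjamini and N. Horesh,
An isoperimetric inequality for planar triangulations.
\textit{Discrete Comput.\ Geom.\@} \textbf{59} (2018), 802--809.

\bibitem{beyond}I. Benjamini and O. Schramm,
Percolation beyond $\mathbb Z^d$, many questions and a few answers.
\textit{Electron.\ Commun.\ Probab.\@} \textbf{1} (1996), 71--82.

\bibitem{analyticity}A. Georgakopoulos and C. Panagiotis,
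Analyticity results in Bernoulli percolation.
2018 preprint, arXiv:1811.07404.

\bibitem{HP}J. Haslegrave and C. Panagiotis,
Site percolation and isoperimetric inequalities for plane graphs.
\textit{Random Structures Algorithms} \textbf{58} (2021), 150--163; arXiv:1905.09723.

\bibitem{LiTrees}Z. Li,
Tree embeddings and nonuniqueness in site percolation.
2023 preprint, arXiv:2304.00923.

\bibitem{LiEnds}Z. Li,
Planar site percolation: the Benjamini--Schramm minimum-degree conjecture and the cluster-count phase diagram.
2026 preprint, arXiv:2601.09958.

\bibitem{LiTri}Z. Li,
Site percolation, random walk and isoperimetric dimension on planar triangulations.
2026 preprint, arXiv:2612.22187.

\bibitem{MM}S. Mertens and C. Moore,
Percolation thresholds in hyperbolic lattices.
\textit{Phys.\ Rev.\ E} \textbf{96} (2017), 042116; arXiv:1708.05876.
\end{thebibliography}
\end{document}
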